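\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\epsilon}
\def\crits{2^\star(s)}
\def\huno{H_{1,0}^2(\Omega)}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\WW{\mathcal{W}}
\def\dist{\operatorname{dist}}

\title[Multiplicity without compactness]{Multiplicity without compactness for Hardy--Schr\"odinger equations with boundary singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical Dirichlet problem
$$-\Delta u-\gamma\frac{u}{|x|^2}=\frac{|u|^{\crits-2}u}{|x|^s}\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega\setminus\{0\},$$
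on a smooth bounded domain of $\R^n$, $n\ge3$, with $0\in\partial\Omega$. It is known to have infinitely many solutions when $\gamma<\frac{n^2}{4}-1$ and the second fundamental form at $0$ is non-positive and non-zero. Both restrictions come from a compactness argument, and we show that neither is intrinsic. If $s$ avoids a discrete subset of $(0,2)$ that depends only on $n$, and if $\gamma<\frac{n^2}{4}$ is not an eigenvalue, then there are infinitely many sign-changing solutions as soon as $\Omega$ contains one round circle centered at $0$. No symmetry is assumed. In particular, two negative principal curvatures at $0$ suffice, whatever the other curvatures, the mean curvature and the boundary mass may be. The solutions are rings of many alternating peaks. They concentrate along the circles that are farthest from the boundary in a hyperbolic sense.
\end{abstract}

\maketitle
\tableofcontents

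\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain whose boundary passes through the origin. Given $0<s<2$, $\gamma<\frac{n^2}{4}$ and a bounded potential $h$, we set $\crits:=\frac{2(n-s)}{n-2}$ and look for solutions of
\begin{equation}\label{one}
\left\{\begin{array}{ll}
-\Delta u-\gamma\dfrac{u}{|x|^2}-h(x)u=\dfrac{|u|^{\crits-2}u}{|x|^s}&\hbox{ in }\Omega,\\[2mm]
u=0&\hbox{ on }\partial\Omega\setminus\{0\},
\end{array}\right.
\end{equation}
in $\huno$, the closure of $C_c^\infty(\Omega)$ for the norm $\|u\|:=\|\nabla u\|_2$. Our main concern is the case $h\equiv0$. The equation is then invariant under dilations, the Pohozaev identity rules out nontrivial solutions on star-shaped domains, and any solution has to be produced by the shape of $\Omega$.

For $\gamma=s=0$, \eqref{one} is the problem of Brezis--Nirenberg \cite{bn}. Devillanova--Solimini \cite{ds} proved that it has infinitely many solutions when $n\ge7$ and $h$ is a positive constant. Ghoussoub--Kang \cite{gk} discovered that for $s>0$ the curvature of $\partial\Omega$ at $0$ can take over the role of $h$. (We orient $\partial\Omega$ so that balls have positive curvature.) Least energy solutions were then studied by Ghoussoub--Robert \cite{gr1,gr4} and Chern--Lin \cite{cl}, among others. In the coercive case they exist if $\gamma\le\frac{n^2-1}{4}$ and the mean curvature at $0$ is negative, or if $\gamma>\frac{n^2-1}{4}$ and the boundary mass is positive. At high energy, the best available result is the following. It is due to Ghoussoub--Robert \cite{gr2} for $\gamma=0$ and to Ghoussoub--Mazumdar--Robert \cite{gmr} in general.

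\begin{theoremA}
Let $h\in C^1(\overline\Omega)$ be such that $-\Delta-\gamma|x|^{-2}-h$ is coercive. If $\gamma<\frac{n^2}{4}-1$, and if the second fundamental form of $\partial\Omega$ at $0$ is non-positive and non-zero, then \eqref{one} has infinitely many solutions.
\end{theoremA}

Yan--Yang \cite{yy} obtained a related result for an equation with two critical terms, when $n\ge7$ and all principal curvatures are negative. These theorems are proved by showing that bounded families of subcritical solutions are compact, and both hypotheses of Theorem A are there for that purpose. The bound on $\gamma$, which is the analogue of $n\ge7$, makes the curvature dominate the interaction between a bubble and the weak limit. The sign condition on every principal curvature compensates for the lack of symmetry of sign-changing bubbles. We know of no infinite multiplicity result for domains without symmetry in which $\gamma\ge\frac{n^2}{4}-1$, or in which some principal curvature at $0$ is positive. This paper provides one, by a mechanism that does not involve compactness.

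\subsection{Circles and their clearance}
By a \emph{centered circle} we mean a set $\C=\{x\in\Pi:|x|=\mu\}$, where $\Pi$ is a two-dimensional linear subspace of $\R^n$ and $\mu>0$. Writing $P_\Pi$ for the orthogonal projection onto $\Pi$, we define $\rho_\C:\R^n\to[0,+\infty]$ by
$$\cosh\rho_\C(x)=\frac{\mu^2+|x|^2}{2\mu|P_\Pi x|}.$$
This is a hyperbolic distance to $\C$ (see Section \ref{sec:ring}). Its sublevel sets are solid tori around $\C$.

\begin{defi}
The clearance of a centered circle is $\delta(\C):=\min_{\R^n\setminus\Omega}\rho_\C$. We set $\delta(\Omega):=\sup_\C\delta(\C)$.
\end{defi}

The clearance is finite, depends continuously on $\C$, and is positive exactly when $\C\subset\Omega$. Every centered circle meets the tangent hyperplane $T_0\partial\Omega$, so it passes within $O(\mu^2)$ of $\partial\Omega$, and $\delta(\C)=O(\mu)$ as $\mu\to0$. Therefore
\begin{equation}\label{cpct}
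\{\C:\delta(\C)\ge t\}\ \hbox{ is compact for every }t>0.
\end{equation}

\subsection{Multiplicity of sign-changing solutions}
In place of coercivity we only ask that
\begin{equation}\label{ker}
-\Delta u=\gamma|x|^{-2}u\ \hbox{ has no nonzero solution in }\huno.
\end{equation}
This holds for all $\gamma$ below the Hardy constant of $\Omega$. It fails at most on a discrete subset of $(-\infty,\frac{n^2}{4})$.

\begin{theorem}\label{th:main}
For each $n\ge3$ there is a set $\mathcal S_n\subset(0,2)$, with no accumulation point in $(0,2)$, such that the following holds. Let $\Omega$ be a smooth bounded domain of $\R^n$ with $0\in\partial\Omega$. Let $s\in(0,2)\setminus\mathcal S_n$, and let $\gamma<\frac{n^2}{4}$ satisfy \eqref{ker}. If $\Omega$ contains a centered circle, then \eqref{one} with $h\equiv0$ has infinitely many sign-changing solutions.

More precisely, there are a constant $A=A(n,s)>0$, an infinite set $\M\subset\mathbb N$ with bounded gaps, and sign-changing solutions $(u_m)_{m\in\M}$ such that
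\begin{equation}\label{energy}
\int_\Omega\frac{|u_m|^{\crits}}{|x|^s}\,dx=A\,m^{1+\sigma}\left(1+O(m^{-2})\right),\qquad\sigma:=\frac{(n-2)s}{2-s}.
\end{equation}
Every weak limit point of the measures $A^{-1}m^{-1-\sigma}|u_m|^{\crits}|x|^{-s}dx$ is the uniform probability measure on a centered circle $\C$ with $\delta(\C)=\delta(\Omega)$.
\end{theorem}

The geometric hypothesis can hold for a purely local reason.

\begin{coro}\label{cor:curv}
Let $s$ and $\gamma$ be as in Theorem \ref{th:main}. If two principal curvatures of $\partial\Omega$ at $0$ are negative, then \eqref{one} with $h\equiv0$ has infinitely many sign-changing solutions.
\end{coro}

The other $n-3$ curvatures are arbitrary, so the mean curvature may be positive when $n\ge4$. Nothing is required of the boundary mass. The hypothesis can also hold for a global reason, with any shape at $0$, including a strictly convex one. An example is $\Omega=\Omega_1\setminus\overline{\Omega_2}$ with $0\in\partial\Omega_2$ and $\Omega_2\subset\subset B_\mu(0)\subset\subset\Omega_1$. For small potentials we get the following.

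\begin{coro}\label{cor:h}
Under the hypotheses of Theorem \ref{th:main}, there is $c>0$ such that \eqref{one} has at least $c\log(1/\|h\|_\infty)$ sign-changing solutions whenever $0<\|h\|_\infty<c$.
\end{coro}

Let us say what is not proved here. We do not know whether the values $s\in\mathcal S_n$ really have to be excluded. We do not obtain infinitely many solutions for a fixed $h\not\equiv0$, nor from a single negative principal curvature. So Theorem \ref{th:main} goes beyond both hypotheses of Theorem A, but it does not contain that theorem.

\subsection{The models and the method}
Away from $0$, the exponent $q:=\crits-1$ is subcritical. Our model is a positive solution $V$ of $-\Delta V=V^q$ on a slab, continued to $\R^n$ by odd reflections. Bending this periodic chain around a circle gives a ring of $2m$ alternating peaks that decays like $e^{-m\rho_\C}$. Rotations and dilations move the ring at no cost, while the Dirichlet condition costs about $e^{-2m\delta(\C)}$. By \eqref{cpct}, this cost has an interior minimum.

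The work lies in the linear theory, because $\Omega$ has no symmetry and the ring has a growing number of unstable directions. There are three points to settle.
\begin{itemize}
\item The model must be nondegenerate. We show that $\log V$ is supermodular and deduce nondegeneracy from total positivity.
\item The chain may carry waves that resonate with the length of the circle. A reflection identity shows that the corresponding Floquet eigenvalues cross zero transversally, so that resonance can be avoided by the choice of $m$.
\item Perturbations of low frequency are not localized near the ring. They are under control unless the chain has a periodic state of zero energy. This is what defines $\mathcal S_n$.
\end{itemize}

Several ingredients have precedents. The number of peaks was used as a large parameter by Wei--Yan \cite{wy}, by del Pino--Musso--Pacard--Pistoia \cite{dmpp}, and by Sun--Wei--Yang \cite{swy}, who built alternating necklaces in the ball. Those constructions take place in classes of symmetric functions. Alternating chains for singularly perturbed problems appear in \cite{acp,dp}. Avoiding resonances in order to concentrate on a curve goes back to Malchiodi--Montenegro \cite{mm}; see also \cite{dkw}. That a spike chooses the point farthest from the boundary is a theorem of Ni--Wei \cite{nw}. The test functions in our nondegeneracy proof are the classical ones \cite{kw,lin}, and the use of correlation inequalities along a Trotter product is borrowed from Euclidean field theory \cite{grs}.

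\subsection{Structure of the paper}
Section \ref{sec:slab} constructs the model and Section \ref{sec:floquet} studies its Floquet spectrum. The rings are built in Section \ref{sec:ring}. Sections \ref{sec:torus} and \ref{sec:global} contain the linear estimates, and Section \ref{sec:proof} proves the theorem and its corollaries. The appendix contains the total positivity argument. Throughout, we set
$$d:=n-1,\qquad q:=\crits-1\in(1,q^\star),\qquad q^\star:=\frac{n+2}{n-2}.$$
The letters $C,c$ denote positive constants that may change from line to line and never depend on $m$. Statements involving $m$ are meant for $m$ large.

\section{The model solution on a slab}\label{sec:slab}

Let $\Sigma:=(-\frac\pi2,\frac\pi2)\times\R^d$, with points $(z,y)$ and $r:=|y|$. A function on $\Sigma$ is \emph{symmetric} if it depends only on $(|z|,r)$. We then also view it as a function on $Q:=(0,\frac\pi2)\times(0,\infty)$. A \emph{profile} with exponent $q$ is a symmetric function $V\in C^2(\overline\Sigma)$ such that
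$$-\Delta V=V^q\hbox{ and }V>0\hbox{ in }\Sigma,\qquad V=0\hbox{ on }\partial\Sigma,\qquad V\to0\hbox{ as }r\to\infty.$$
For $\theta<1$, the operator $-\Delta-\theta$ satisfies the maximum principle for bounded functions on subdomains of $\Sigma$. So the moving plane method \cite{ben} applies in the $z$ and $y$ directions, and gives $V_z<0$ for $z>0$ and $V_r<0$ for $r>0$. We set
$$W:=qV^{q-1},\qquad L:=-\Delta-W,\qquad S:=zV_z+rV_r+\tfrac{2}{q-1}V,$$
and record that
\begin{equation}\label{ids}
LV=-(q-1)V^q,\qquad LV_z=LS=0,\qquad \left(L+\tfrac{d-1}{r^2}\right)V_r=0.
\end{equation}

Let $K(r)$ be the positive decreasing solution of $\Delta_yK=K$ in $\R^d\setminus\{0\}$ with $K\sim r^{-(d-1)/2}e^{-r}$ at infinity. Put $\Phi:=K(\max\{r,1\})\cos z$. Let $X$ be the Banach space of continuous symmetric functions on $\Sigma$ with $\|v\|_X:=\sup|v|/\Phi<\infty$. We shall use that
\begin{equation}\label{green}
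(-\Delta)^{-1}:e^{-\eps r}X\to X\ \hbox{ is compact for every }\eps>0.
\end{equation}
Indeed, for $r_0$ large, the function $B:=(e^{-\eps r_0}-e^{-\eps r})\Phi$ satisfies $-\Delta B\ge\frac{\eps^2}{2}e^{-\eps r}\Phi$ on $\{r>r_0\}$. So $v=(-\Delta)^{-1}g$ obeys
$$\sup_{r\ge r_0}|v|/\Phi\le\sup_{r=r_0}|v|/\Phi+2\eps^{-2}e^{-\eps r_0}\|e^{\eps r}g\|_X,$$
and \eqref{green} follows from local $C^{1,\alpha}$ estimates up to the boundary.

\begin{proposition}\label{prop:slab}
There is a real-analytic map $q\mapsto V_q$ from $(1,q^\star)$ to $X$ such that $V_q$ is a profile with exponent $q$, and such that the corresponding operator $L$ has no symmetric kernel in $H_{1,0}^2(\Sigma)$.
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:slab}:} The proof has four steps.

\medskip\noindent{\bf Step \ref{sec:slab}.1: Compactness.} Let $V_j$ be profiles with exponents $q_j\to q\in[1,q^\star)$, and put $\Lambda_j:=V_j(0)^{q_j-1}$. We claim that:
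\begin{itemize}
\item[(a)] if $q=1$, then $\Lambda_j\to1$ and $V_j/V_j(0)\to\cos z$ in $C^2_{loc}(\overline\Sigma)$;
\item[(b)] if $q>1$, then a subsequence converges to a profile, in $X$ and in $C^2_{loc}(\overline\Sigma)$.
\end{itemize}

The maximum principle gives $\Lambda_j\ge1$. If $\Lambda_j\to\infty$ along a subsequence, then $V_j(\Lambda_j^{-1/2}\cdot)/V_j(0)$ subconverges to a positive solution of $-\Delta v=v^q$ in $\R^n$. This is impossible, by \cite{gs} if $q>1$ and by Sturm comparison if $q=1$. So $(\Lambda_j)$ is bounded.

In case (a), any limit $v$ of $V_j/V_j(0)$ solves $-\Delta v=\Lambda v$ in $\Sigma$ with $\Lambda\ge1$, $0<v\le1=v(0)$ and zero boundary values. Positivity forces $\Lambda=1$. Expanding $v$ in the Dirichlet eigenfunctions of $(-\frac\pi2,\frac\pi2)$ and using its boundedness, we get $v=\cos z$.

In case (b), the $V_j$ are bounded in $C^1(\overline\Sigma)$. For any profile, $-V_r>0$, so $L+\frac{d-1}{r^2}$ is nonnegative by \eqref{ids}. Testing it with $V\zeta$, where $\zeta=\zeta(r)\in C_c^\infty(0,\infty)$, gives
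$$(q-1)\int_\Sigma V^{q+1}\zeta^2\le\int_\Sigma V^2\left(\zeta'^2+\tfrac{d-1}{r^2}\zeta^2\right).$$
Take for $\zeta$ a cut-off function of $\{t<r<2t\}$. By monotonicity in $r$, we get $\int V_j(z,2t)^{q_j+1}dz\le Ct^{-2}$. Hence $V_j\to0$ as $r\to\infty$, uniformly in $j$. By comparison, $V_j\le C_\eps e^{-(1-\eps)r}\cos z$ for every $\eps>0$. So $(V_j^{q_j})$ is bounded in $e^{-\eps r}X$ for small $\eps$, and (b) follows from \eqref{green} and $\Lambda_j\ge1$.

In particular every profile lies in $X$. Comparison with $\Phi$, Hopf's lemma and Schauder estimates give
\begin{equation}\label{decay}
c\Phi\le V\le C\Phi,\qquad|V_r|\le C\Phi,\qquad|\nabla V|+|\nabla^2V|\le CK(\max\{r,1\}).
\end{equation}

\medskip\noindent{\bf Step \ref{sec:slab}.2: Supermodularity.} Let $\mathcal P\subset(1,q^\star)\times X$ be the set of pairs $(q,V)$ such that $V$ is a profile with exponent $q$. We claim that the property
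\begin{equation}\label{super}
\partial_z\partial_r\log V\ge0\ \hbox{ in }Q
\end{equation}
is closed and open in $\mathcal P$, and that it holds whenever $q$ is close to $1$.

Closedness is clear. Put $u:=\log V$ and $\omega:=Vu_{zr}=V_{zr}-V_zV_r/V$. Apply $\partial_z\partial_r$ to the equation $\Delta u+|\nabla u|^2+e^{(q-1)u}=0$, and use this equation once more to eliminate $u_{zz}+u_{rr}$. We find
\begin{gather}
-\Delta\omega+P\omega=(q-1)^2V^qu_zu_r>0\ \hbox{ in }Q,\label{omega}\\
P:=\tfrac{d-1}{r^2}+2|\nabla u|^2+2\tfrac{d-1}{r}u_r+(2-q)V^{q-1}.\notag
\end{gather}
The function $\omega$ is continuous on $\overline Q$. It vanishes on $\{z=0\}$ and $\{r=0\}$ by symmetry, on $\{z=\frac\pi2\}$ because $V_r/V\to V_{zr}/V_z$ there, and at infinity by \eqref{decay}. Fix $0<\theta<\frac25$. If \eqref{super} fails, then $\omega/\sqrt{z+\theta}$ has a negative minimum at a point of $Q$. At that point \eqref{omega} forces
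\begin{equation}\label{bad}
P<-\frac{1}{4(z+\theta)^2}<-\frac1{16}.
\end{equation}
On the other hand, with $M:=\sup_{r\le r_0}|V_{rr}|$, we have
\begin{align}
P&\ge-d^2r^{-2}+(2-q)V^{q-1}&&\hbox{in }Q,\label{P1}\\
P&\ge r^{-2}+2V^{-2}(V_z^2-dMV)+(2-q)V^{q-1}&&\hbox{for }r\le r_0.\label{P2}
\end{align}

Let $(q_j,V_j)\in\mathcal P$ violate \eqref{super}, and let $(z_j,r_j)$ be the above minimum points. Assume first that $q_j\to1$. By \eqref{bad} and \eqref{P1}, $r_j\le r_0:=4d$. The middle term in \eqref{P2} is unchanged if $V_j$ is divided by $V_j(0)$. By Step \ref{sec:slab}.1(a), this term is positive near $z=\frac\pi2$ and at least $-o(1)$ elsewhere. This contradicts \eqref{bad}.

Assume next that $(q_j,V_j)\to(q,V)\in\mathcal P$, where $V$ satisfies \eqref{super}. Then $\omega>0$ in $Q$ by \eqref{omega}. By \eqref{P1} and the uniform decay, $r_j\le r_0$ for some $r_0$ independent of $\theta$. By \eqref{P2} and Hopf's lemma, on $\{r\le r_0\}$ we have $P_j\ge r^{-2}-C$, and $P_j>0$ near $z=\frac\pi2$. If $\theta$ is fixed small enough, \eqref{bad} therefore confines $(z_j,r_j)$ to a compact subset of $Q$. There $\omega_j\to\omega>0$ uniformly, a contradiction.

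\medskip\noindent{\bf Step \ref{sec:slab}.3: The second eigenvalue.} Let $\lambda_1<\lambda_2$ be the first two min-max values of $L$ on symmetric functions in $H^2_{1,0}(\Sigma)$. We claim that \eqref{super} implies $\lambda_2\ne0$.

Assume that $\lambda_2=0$. We have $W_{zr}=(q-1)W\left(u_{zr}+(q-1)u_zu_r\right)\ge0$, so Lemma \ref{lem:tp} of the appendix applies. The first eigenfunction $\varphi>0$ satisfies \eqref{super}, and the kernel contains a nonzero symmetric function $\phi=f\varphi$ with $f$ nondecreasing in $z$ and in $r$ on $Q$. These functions decay exponentially. Since $S=\frac\pi2V_z$ on $\{z=\frac\pi2\}$, Green's formula and \eqref{ids} give
\begin{equation}\label{orth}
\int_\Sigma V^q\phi=0\qquad\hbox{and}\qquad\int_{\{z=\pi/2\}}V_z\phi_z\,dy=0.
\end{equation}
Set
$$f_*(r):=\frac{\phi_z}{\varphi_z}\left(\tfrac\pi2,r\right),\qquad p_*(r):=(V_z\varphi_z)\left(\tfrac\pi2,r\right)>0,\qquad p(r):=\int_{-\pi/2}^{\pi/2}V^q\varphi\,dz.$$
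The function $f_*$ is the limit of $f$ as $z\to\frac\pi2$. So it is nondecreasing, and $f\le f_*$. It is not identically zero, since $\phi$ changes sign. By \eqref{orth}, $\int f_*p_*\,dy=0$. Hence there is $r_1>0$ such that $(r-r_1)f_*(r)\ge0$ for all $r$.

By \eqref{super}, the ratio $V(z,r)/V(z',r)$ is nonincreasing in $r$ when $0\le z<z'$. Letting $z'\to\frac\pi2$, the same is true of $V(z,r)/|V_z(\frac\pi2,r)|$, and likewise for $\varphi$. Since $V^{q-1}$ is strictly decreasing in $r$, so is $p/p_*$. Therefore
$$0=\int_\Sigma V^q\phi\le\int_{\R^d}f_*p\,dy=\int_{\R^d}f_*\left(p-\frac{p(r_1)}{p_*(r_1)}p_*\right)dy<0,$$
which is absurd.

\medskip\noindent{\bf Step \ref{sec:slab}.4: Continuation.} Let $\mathcal G$ be the set of pairs in $\mathcal P$ that satisfy \eqref{super} and $\lambda_2\ge0$. Since $\lambda_2$ is continuous on $\mathcal P$, Steps \ref{sec:slab}.2 and \ref{sec:slab}.3 show that $\mathcal G$ is closed and open in $\mathcal P$, and that $\lambda_1<0<\lambda_2$ on $\mathcal G$.

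The set $\mathcal G$ is not empty. Indeed, as $d\ge2$, the symmetric functions of $H^2_{1,0}(\Sigma)$ embed compactly in $L^{q+1}$ \cite{lions}. A minimizer of $\|\nabla v\|_2/\|v\|_{q+1}$ among them yields a profile with $\lambda_2\ge0$, and this profile satisfies \eqref{super} if $q$ is close to $1$.

Near a point of $\mathcal G$, the map $(q,v)\mapsto v^q=\Phi^q(v/\Phi)^q$ is analytic with values in $e^{-\eps r}X$ for small $\eps$, by \eqref{decay}. The differential in $v$ of $v-(-\Delta)^{-1}v^q$ is injective, hence invertible by \eqref{green}. By the implicit function theorem, the projection $\mathcal G\to(1,q^\star)$ is a local homeomorphism with analytic local inverses. It is proper by Step \ref{sec:slab}.1(b). So it is a covering of an interval, and it has a global analytic section.\qed

\section{The Floquet spectrum of the model}\label{sec:floquet}

From now on $V=V_q$. We extend it to $\R^n$ by $V(z+\pi,y)=-V(z,y)$, so that $-\Delta V=|V|^{q-1}V$. The potential $W=q|V|^{q-1}$ is even and $\pi$-periodic in $z$. For $\kappa\in\R/2\Z$, the \emph{sector} $\kappa$ consists of the functions such that $\phi(z+\pi,y)=e^{i\pi\kappa}\phi(z,y)$. We let $L(\kappa)$ be the operator induced by $L$ on this sector. It is self-adjoint in $L^2(\Sigma)$, and for $0\le\kappa\le1$ its essential spectrum is $[\kappa^2,\infty)$. Multiplication by $e^{itz}$ conjugates $L(\kappa+t)$ to
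\begin{equation}\label{family}
L(\kappa)-2it\partial_z+t^2,
\end{equation}
so analytic perturbation theory \cite[Chapter VII]{kato} applies.

\subsection{The sector $\kappa=0$ and the exceptional set}
Let $\HH$ be the completion of $C_c^\infty((\R/\pi\Z)\times\R^d)$ for the norm
$$\|\phi\|_\HH^2:=\int_\Sigma|\nabla\phi|^2+\int_{\Sigma\cap\{r<1\}}|\phi|^2.$$
By Poincar\'e's inequality, $\int_{\Sigma\cap\{r<t\}}|\phi|^2\le Ct^{d+2}\|\phi\|^2_\HH$ for $t\ge1$. So $\HH$ embeds compactly in $L^2(\Sigma,e^{-\eps r})$ for every $\eps>0$.

\begin{defi}
The exponent $q$ is regular if $L\phi=0$ has no nonzero solution in $\HH$. We let $\mathcal S_n$ be the set of $s\in(0,2)$ for which $\crits-1$ is not regular.
\end{defi}

\begin{proposition}\label{prop:discrete}
The set $\mathcal S_n$ has no accumulation point in $(0,2)$.
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:discrete}:} We expand in spherical harmonics in $y$. A mode of degree $l$ carries no solution if $l(l+d-2)>\sup r^2W$. So only finitely many degrees matter when $q$ stays in a compact interval. We may therefore fix one spherical harmonic $Y$ and work in the space $\HH_Y$ of functions $\phi(z,r)Y(y/r)$ in $\HH$.

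On $\HH_Y$, the form $\int_\Sigma(|\nabla\phi|^2-W\phi^2)$ is represented by the identity minus a compact self-adjoint operator, which is analytic in $q$. By the analytic Fredholm theorem, its kernel $N_q$ is nonzero either for a discrete set of $q$ or for all $q$. We must exclude the second case.

We claim that $\dim N_q\le1$ for $q$ close to $1$. Let $J(r)Y$ be the smooth solution of $-\Delta_y(JY)=JY$, which is unique up to a factor. If the claim fails, there are $q_j\to1$ and $\phi_jY\in N_{q_j}\setminus\{0\}$ orthogonal to $JY$ on $\Sigma\cap\{r<1\}$. By elliptic estimates, $\phi_j$ grows at most polynomially. So we can normalize it by $\max e^{-r}|\phi_j|=1$. Let this maximum be attained at $(z_j,r_j)$.

\smallskip\noindent{\it Case 1: $(r_j)$ is bounded.} By Step \ref{sec:slab}.1(a), $W_j\to1$ boundedly and almost everywhere. So a subsequence of $\phi_jY$ converges to a nonzero $\pi$-periodic solution $\phi Y$ of $-\Delta(\phi Y)=\phi Y$, with $|\phi|\le e^r$. For $k\ne0$, the coefficient of $e^{2ikz}$ in $\phi$ is either zero or grows at the exponential rate $\sqrt{4k^2-1}>1$. So it is zero. The coefficient with $k=0$ is a multiple of $J$, and it vanishes by orthogonality. This is a contradiction.

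\smallskip\noindent{\it Case 2: $r_j\to\infty$ along a subsequence.} By Harnack's inequality, the ratio $V_j(z,r_j+r)/V_j(0,r_j)$ is bounded above and below, locally in $\{|z|<\frac\pi2\}$. Hence, after extraction, $W_j(z,r_j+r)$ converges boundedly and almost everywhere to a constant $\theta\in[0,1]$. Then $e^{-r_j}\phi_j(z,r_j+r)$ subconverges to a nonzero solution of $-\phi_{zz}-\phi_{rr}=\theta\phi$ on $(\R/\pi\Z)\times\R$, with $|\phi|\le e^r$. Its Fourier coefficients solve $\phi_k''=(4k^2-\theta)\phi_k$ on $\R$, and none of the numbers $\pm\sqrt{4k^2-\theta}$ has real part $1$. So they all vanish, again a contradiction.

\smallskip The claim is proved. If $N_q\ne0$ for all $q$, then $\dim N_q=1$ near $q=1$, and so the Morse index of the form is constant there. But $W\to1$ as $q\to1$, and $-\Delta-1$ has infinite index on the compactly supported functions of $\HH_Y$. So the index tends to infinity. This contradiction ends the proof.\qed

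\subsection{The other sectors}
The operator $L(\kappa)$ commutes with the reflections $y_i\mapsto-y_i$, so it preserves each class of functions with prescribed parities in $y_1,\dots,y_d$. The $n$ functions $\phi_0:=V_z$ and $\phi_i:=\partial_{y_i}V$, $1\le i\le d$, lie in distinct parity classes.

\begin{proposition}\label{prop:floquet}
Let $q$ be regular.
\begin{itemize}
\item[(a)] The kernel of $L(1)$ is spanned by $\phi_0,\dots,\phi_d$. In the class of $\phi_i$, the simple eigenvalue that continues $0$ satisfies $\lambda^i(1+t)=c_it^2+O(t^3)$ with $c_i\ne0$.
\item[(b)] If $0<\kappa<1$ and $L(\kappa)$ has a kernel, then all the eigenvalue branches that vanish at $\kappa$ have a positive derivative there.
\end{itemize}
In particular, for each $\kappa_0>0$, the operator $L(\kappa)$ has a kernel for only finitely many $\kappa\in[\kappa_0,1]$.
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:floquet}:} On $\{0<z<\frac\pi2\}$, the function $-V_z$ is a positive solution of $L\phi=0$. It satisfies the Dirichlet condition at $z=0$ and the Neumann condition at $z=\frac\pi2$. So it is the ground state of this mixed problem. It follows that
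\begin{equation}\label{odd}
\int_\Sigma\left(|\nabla\psi|^2-W|\psi|^2\right)\ge0\quad\hbox{for all }\psi\in H^1(\Sigma)\hbox{ that are odd in }z,
\end{equation}
with equality only for multiples of $V_z$.

\smallskip\noindent{\it Proof of (a).} Split an element of the kernel into its odd and even parts in $z$. The odd part is a multiple of $V_z$ by \eqref{odd}. The even part vanishes on $\partial\Sigma$, and we expand it in spherical harmonics. Degree $0$ is excluded by Proposition \ref{prop:slab}. By \eqref{ids}, $-V_r$ is the ground state in degree $1$. This gives $\phi_1,\dots,\phi_d$ and excludes the higher degrees.

Let $\phi=\phi_i$. Put $\tilde\phi:=S$ if $i=0$, and $\tilde\phi:=z\partial_{y_i}V-y_iV_z$ otherwise. In both cases $L\tilde\phi=0$ and $\tilde\phi=z\phi+\psi$ with $\psi$ in the sector $1$. Hence $L\psi=2\phi_z$, and the operator \eqref{family} maps $\phi+it\psi$ to $t^2(\phi+2\psi_z)+O(t^3)$. Thus
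$$c_i\int_\Sigma\phi^2=\int_\Sigma\phi(\phi+2\psi_z)=\int_\Sigma\left(\phi\tilde\phi_z-\tilde\phi\phi_z\right).$$
The Wronskian $\int_{\R^d}(\phi\tilde\phi_z-\tilde\phi\phi_z)\,dy$ does not depend on $z$. We evaluate it at $z=\frac\pi2$, where $V=V_{zz}=0$. It equals
$$\left(1+\frac{2}{q-1}-\frac d2\right)\int_{\R^d}V_z^2\,dy\ \hbox{ if }i=0,\qquad-\frac12\int_{\R^d}V_z^2\,dy\ \hbox{ if }i\ge1.$$
Since $\frac{2}{q-1}>\frac{d-1}{2}$, both numbers are nonzero.

\smallskip\noindent{\it Proof of (b).} Let $\phi\ne0$ be in the kernel of $L(\kappa)$. The current $j:=\operatorname{Im}\int_{\R^d}\bar\phi\phi_z\,dy$ does not depend on $z$, and $\int_\Sigma\bar\phi(-2i\phi_z)=2\pi j$. By \eqref{family}, it is enough to show that $j>0$.

Let $\phi^e$ and $\phi^o$ be the even and odd parts of $\phi$ in $\Sigma$. Both are annihilated by $L$. With $\nu:=e^{-i\pi\kappa}\ne\pm1$, we have on $\{z=\frac\pi2\}$
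$$\phi^e=\tfrac{1+\nu}{2}\phi,\qquad\phi^o=\tfrac{1-\nu}{2}\phi,\qquad\phi^o_z=\tfrac{1+\nu}{2}\phi_z.$$
Integration by parts gives
$$\int_\Sigma\left(|\nabla\phi^o|^2-W|\phi^o|^2\right)=2\operatorname{Re}\int_{\{z=\pi/2\}}\overline{\phi^o}\phi^o_z\,dy=j\sin\pi\kappa.$$
So $j\ge0$ by \eqref{odd}. If $j=0$, then $\phi^o$ is a multiple of $V_z$, and hence $\phi_z=0$ on $\partial\Sigma$. Then $\phi^e$ extends to a periodic solution in $\HH$, which is zero because $q$ is regular. Thus $\phi$ and $\phi^o$ vanish on $\{z=\frac\pi2\}$. As $V_z$ does not vanish there, $\phi^o=0$. So $\phi=0$, a contradiction.\qed

\section{Rings on a solid torus}\label{sec:ring}

From now on the hypotheses of Theorem \ref{th:main} are in force. Write $x=(\tau e^{i\vartheta},x'')\in\mathbb C\times\R^{n-2}$. Then $|dx|^2=\tau^2(d\vartheta^2+g_{\mathbb H})$, where $g_{\mathbb H}$ is the hyperbolic metric of the half-space $\mathbb H^d=\{(\tau,x''):\tau>0\}$. For the unit circle $\C_0:=\{\tau=1,\ x''=0\}$, the function $\rho:=\rho_{\C_0}$ is the hyperbolic distance from $(\tau,x'')$ to $(1,0)$. We fix
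$$R:=\delta(\Omega)+1\qquad\hbox{and}\qquad T:=\{\rho<R\}.$$

Let $\eta\in\R^d$ be normal coordinates of $\mathbb H^d$ at $(1,0)$, with the $\eta_1$-axis along $\{x''=0\}$. The inversion $x\mapsto x/|x|^2$ changes the sign of $\eta_1$, and the action of $O(n-2)$ on $x''$ becomes its action on $(\eta_2,\dots,\eta_d)$. Let $\Gamma$ be the group generated by these maps. We set
\begin{equation}\label{change}
z=m\vartheta,\qquad y=m\eta,\qquad u(x)=m^{\frac{2}{q-1}}\tau^{-\frac{n-2}{2}}v(z,y).
\end{equation}
Then $r=m\rho$, and the equation in \eqref{one} with $h\equiv0$ becomes
\begin{equation}\label{resc}
A_mv:=-v_{zz}-\Delta_{g_m}v+m^{-2}av=b|v|^{q-1}v.
\end{equation}
Here $g_m=dr^2+m^2\sinh^2(r/m)g_{\mathbb S^{d-1}}$, and
$$a=-\frac{(n-2)^2}{4}-\gamma\frac{\tau^2}{|x|^2},\qquad b=\frac{\tau^s}{|x|^s}.$$
These coefficients are $\Gamma$-invariant. On $\{r\le mR\}$ the metric $g_m$ is uniformly equivalent to the Euclidean metric $\mathrm{Eucl}$, and
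\begin{equation}\label{flat}
|g_m-\mathrm{Eucl}|+|b-1|\le Cm^{-2}r^2.
\end{equation}
Let $\Sigma_m:=\Sigma\cap\{r<mR\}$.

\begin{proposition}\label{prop:ring}
Equation \eqref{resc} has a positive solution $V_m\in H^2_{1,0}(\Sigma_m)$, even in $z$ and $\Gamma$-invariant, such that for every $\eps\in(0,1)$
\begin{align}
|V_m-V|&\le C_\eps m^{-2}e^{-(1-\eps)r}\cos z&&\hbox{in }\Sigma_m,\label{up}\\
V_m&\ge c_\eps e^{-(1+\eps)r}\cos z&&\hbox{for }r\le mR-1.\label{low}
\end{align}
Moreover, $|\nabla V_m|+|\nabla^2V_m|\le C_\eps e^{-(1-\eps)r}$, and $W_m:=qb|V_m|^{q-1}$ satisfies
\begin{equation}\label{Wm}
W_m\le Ce^{-cr}\qquad\hbox{and}\qquad|W_m-W|\le Cm^{-2}.
\end{equation}
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:ring}:} We work with functions that are even in $z$ and $\Gamma$-invariant. Let $\bar V$ be $V$ cut off near $r=mR/2$. By \eqref{flat}, it solves \eqref{resc} up to an error $O(m^{-2})$ in $H^{-1}(\Sigma_m)$.

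The operators $A_m-qb\bar V^{q-1}$ are uniformly invertible from $H^2_{1,0}(\Sigma_m)$ to $H^{-1}(\Sigma_m)$. Indeed, suppose that $\|\psi_m\|=1$ and that the images of the $\psi_m$ tend to $0$. Any weak limit lies in the kernel of $L(1)$ and is even in every variable, so it is zero by Proposition \ref{prop:floquet}(a). Then $\int V^{q-1}\psi_m^2\to0$, which contradicts the uniform coercivity of $A_m$.

As $q<q^\star$, the contraction principle now gives a solution of $A_mV_m=b(V_m)_+^q$ with $\|V_m-\bar V\|\le Cm^{-2}$. It is positive by the maximum principle. By subcritical elliptic estimates, applied after odd reflection in $z$, it is bounded in $C^2$. Hence $V_m-V\to0$ uniformly. By \eqref{decay}, the difference $D:=V_m-V$ solves
$$(A_m-e_m)D=O\left(m^{-2}(1+r^2)\Phi\right),\qquad 0\le e_m\le q\max\{V,V_m\}^{q-1}.$$
Choose $r_\eps$ such that $e_m\le\eps/2$ for $r\ge r_\eps$. Local $C^1$ estimates give \eqref{up} for $r\le r_\eps$. It also holds for $r=mR$, where $D=-V$. In between, we use the identity
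$$A_m(e^{-\beta r}\cos z)=\left(1-\beta^2+\beta\tfrac{d-1}{m}\coth\tfrac rm+m^{-2}a\right)e^{-\beta r}\cos z.$$
With $\beta=1-\eps$, it provides a barrier that yields \eqref{up}. With $\beta=1+\eps$, it shows that $(e^{-\beta r}-e^{-\beta mR})\cos z$ is a subsolution of $A_m$ for large $r$, which yields \eqref{low}.

The bounds on the derivatives follow from Schauder estimates. Finally, \eqref{up} and \eqref{decay} give $|V_m/V-1|\le C_\eps m^{-2}e^{2\eps r}$. For small $\eps$, we get \eqref{Wm} from \eqref{flat} and the inequality $|t^{q-1}-1|\le C|t-1|(1+t)^q$, valid for $t\ge0$.\qed

\medskip Extend $V_m$ by $V_m(z+\pi,y)=-V_m(z,y)$. The \emph{ring} $U_m$ is the function on $T$ that corresponds to $V_m$ through \eqref{change}, extended by zero outside $T$. It solves the equation in $T$. Since $\frac{2(q+1)}{q-1}-n=\sigma$, we have
\begin{equation}\label{Uenergy}
\int_{\R^n}\frac{|U_m|^{q+1}}{|x|^s}\,dx=A\,m^{1+\sigma}\left(1+O(m^{-2})\right),\qquad A:=2\int_\Sigma V^{q+1}.
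\end{equation}

\section{Linear estimates on the torus}\label{sec:torus}

The linearized operator at $U_m$ is
$$\LL_m:=-\Delta-\gamma|x|^{-2}-\WW_m,\qquad\WW_m:=q|x|^{-s}|U_m|^{q-1}=m^2\tau^{-2}W_m.$$
Under \eqref{change}, the operator $m^{-2}\tau^2\LL_m$ becomes $L_m:=A_m-W_m$. The product $(f,g):=\int_Tfg\,\tau^{-2}dx$ becomes, up to a power of $m$, the $L^2$ product of the metric $dz^2+g_m$. With the Dirichlet condition at $r=mR$, the operator $L_m$ is the direct sum of its restrictions $L_m(\kappa)$ to the sectors $\kappa\in\frac1m\Z/2\Z$. The restrictions to the sectors $\kappa$ and $-\kappa$ are complex conjugate.

Given $\kappa_0\in(0,1)$, we call a sector \emph{low} if $\dist(\kappa,2\Z)\le\kappa_0$, and \emph{high} otherwise. We write $w=w^{lo}+w^{hi}$ accordingly. This is a splitting of the Fourier series in $\vartheta$. So it is orthogonal in $L^2(T)$, $H^2_{1,0}(T)$ and $H^{-1}(T)$. It commutes with $\LL_m$ and with multiplication by functions of $\rho$.

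\subsection{Low frequencies}

\begin{lemma}\label{lem:low}
If $\kappa_0$ is small enough, then every low $w\in H^2_{1,0}(T)$ satisfies
$$\int_T\WW_mw^2\,dx\le C\left(\|\LL_mw\|^2_{H^{-1}(T)}+\|w\|_2^2\right).$$
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:low}:} We argue in one sector at a time, in the variables \eqref{change}. By \eqref{Wm}, it is enough to prove that
$$\|\nabla\phi\|_{L^2(\Sigma_m)}+\|\phi\|_{L^2(\Sigma\cap\{r<1\})}\le C\left(\|L_m(\kappa)\phi\|_-+m^{-1}\|\phi\|_{L^2(\Sigma_m)}\right)$$
for $|\kappa|\le\kappa_0$, where $\|\cdot\|_-$ is the norm dual to $\|\nabla\cdot\|_{L^2(\Sigma_m)}$ on the sector.

If this fails for every $\kappa_0$, there are $m_j\to\infty$, $\kappa_j\to0$ and $\phi_j$ for which the left side equals $1$ while the bracket tends to $0$. Since $|\kappa_j|\|\phi_j\|_2\le\|\partial_z\phi_j\|_2$, the periodic functions $e^{-i\kappa_jz}\phi_j$ are bounded in $\HH$. Any weak limit solves $L\phi=0$, so it vanishes because $q$ is regular. By \eqref{Wm} and the compact embedding of $\HH$, we get $\int W_{m_j}|\phi_j|^2\to0$ and $\int_{\{r<1\}}|\phi_j|^2\to0$. Testing $L_{m_j}(\kappa_j)\phi_j$ against $\phi_j$ then gives $\|\nabla\phi_j\|_2\to0$, a contradiction.\qed

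\subsection{High frequencies}
We fix $\kappa_0$ as in Lemma \ref{lem:low}. By Proposition \ref{prop:floquet}, the set $\mathcal R$ of those $\kappa\in[\kappa_0,1)$ for which $L(\kappa)$ has a kernel is finite. Choose $\theta>0$ with $\dist(\kappa,\Z)\ge2\theta$ for all $\kappa\in\mathcal R$, and define
$$\M:=\{m\in\mathbb N:\dist(m\kappa,\Z)\ge\theta\hbox{ for all }\kappa\in\mathcal R\}.$$
This set contains every $m$ such that $\dist((m-1)\kappa,\Z)<\theta$ for all $\kappa\in\mathcal R$. These integers $m-1$ are the return times of a translation of a compact torus to a neighborhood of $0$. So $\M$ is infinite and has bounded gaps. From now on $m\in\M$.

Let $X_\alpha$, $1\le\alpha\le2n-2$, be the following generators of rotations and dilations:
$$\partial_\vartheta,\qquad x\cdot\nabla+\tfrac{n-2}{2},\qquad x_k\partial_l-x_l\partial_k\quad(k\le2<l).$$
The functions $Z_\alpha:=X_\alpha U_m$ solve $\LL_mZ_\alpha=0$ in $T$. In the variables \eqref{change}, the functions $Z_\alpha/m$ are equal to
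$$\phi_0,\qquad\phi_1,\qquad\phi_i\cos\vartheta,\quad\phi_i\sin\vartheta\quad(2\le i\le d),$$
up to errors $o(1)e^{-r/2}$. Each has exactly the parities of the corresponding $\phi_i$, because $V_m$ is $\Gamma$-invariant. The first two lie in the sector $1$. For $i\ge2$, the pair associated with $\phi_i$ spans the same complex space as two functions lying in the sectors $1+\frac1m$ and $1-\frac1m$. In particular, all the $Z_\alpha$ are high.

Put $\delta_0:=\delta(\Omega)/3$ and $T_0:=\{\rho<\delta_0\}$. Fix a cut-off function $\chi=\chi(\rho)\in C_c^\infty(T_0)$ that equals $1$ on $\{\rho\le\delta_0/2\}$. By Proposition \ref{prop:ring},
\begin{equation}\label{quasi}
\WW_m+|Z_\alpha|+|\nabla Z_\alpha|\le m^Ce^{-cm\rho},\qquad\|\LL_m(\chi Z_\alpha)\|_2\le e^{-cm}.
\end{equation}
The Gram matrix $(Z_\alpha,Z_\beta)$ is a power of $m$ times a matrix that converges to a positive diagonal one. So its inverse is $O(m^C)$, and this remains true if the $Z_\alpha$ are cut off.

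\begin{lemma}\label{lem:high}
Every high $w\in H^2_{1,0}(T)$ satisfies
$$\|w\|\le m^C\Big(\|\LL_mw\|_{H^{-1}(T)}+\sum_\alpha|(w,Z_\alpha)|\Big).$$
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:high}:} We locate the spectrum of $L_m$ near $0$.

\medskip\noindent{\bf Step 1: Comparison with the model.} Let $\kappa\in[\kappa_0,1]$. In any parity class, we claim that the $k$-th min-max values of $L(\kappa)$ and $L_m(\kappa)$ differ by at most $Cm^{-2}$, provided one of them is at most $\kappa_0^2/2$. The constant does not depend on $\kappa$ or $k$.

In these sectors $-\partial_z^2\ge\kappa_0^2$, and both potentials are $O(e^{-cr})$. Testing the eigenvalue equation with an exponential weight, we find that normalized eigenfunctions of either operator with eigenvalue at most $\kappa_0^2/2$ satisfy $\int e^{cr}(|\nabla\phi|^2+|\phi|^2)\le C$. By Rellich's theorem, an orthonormal family of such functions has bounded size, so the same bound holds on the unit sphere of their span. Cut these functions off near $r=mR/2$. By \eqref{flat} and \eqref{Wm}, the two quadratic forms and the two $L^2$ norms then differ by $O(m^{-2})$. The claim follows from the min-max principle.

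\medskip\noindent{\bf Step 2: The sectors near $\kappa=1$.} By Step 1 and Proposition \ref{prop:floquet}(a), there is $t_0>0$ with the following property. For $|t|\le t_0$, the spectrum of $L_m(1+t)$ in a fixed interval $[-c,c]$ consists of one simple eigenvalue $\lambda^i_m(1+t)$ in the class of each $\phi_i$.

The family $L_m(1+t)$ has the form \eqref{family}, and $\partial_z$ is bounded relative to $L_m(1)$ uniformly in $m$. So $t\mapsto\lambda^i_m(1+t)$ is holomorphic and uniformly bounded on a fixed disc. It is even, by complex conjugation, and we write it as $\Lambda^i_m(t^2)$. By Step 1 and Vitali's theorem, it converges to $\lambda^i(1+t)$ with all its derivatives. After decreasing $t_0$, we get
$$|(\Lambda^i_m)'|\ge|c_i|/2\quad\hbox{on }[0,t_0^2].$$
By \eqref{quasi}, the $\chi Z_\alpha$ are approximate eigenfunctions. Hence $|\Lambda_m^i(0)|\le e^{-cm}$ for $i=0,1$, and $|\Lambda^i_m(m^{-2})|\le e^{-cm}$ for $i\ge2$. This accounts for $2n-2$ eigenvalues of $L_m$. All the other numbers $\Lambda^i_m(k^2/m^2)$, with $k\in\Z$ and $|k|\le t_0m$, have modulus at least $cm^{-2}$.

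\medskip\noindent{\bf Step 3: The remaining sectors.} For $\kappa\in[\kappa_0,1-t_0]$, Proposition \ref{prop:floquet}(b) shows that the spectrum of $L(\kappa)$ lies at distance at least $c\min\{1,\dist(\kappa,\mathcal R)\}$ from $0$. If $\kappa\in\frac1m\Z$, this distance is at least $c/m$, because $m\in\M$. By Step 1, the same holds for $L_m(\kappa)$.

\medskip\noindent{\bf Step 4: Conclusion.} On high functions, $L_m$ therefore has exactly $2n-2$ eigenvalues in $(-cm^{-2},cm^{-2})$. Let $\Pi_m$ be the corresponding spectral projection. By \eqref{quasi}, it differs by at most $e^{-cm}$ from the orthogonal projection onto the span of the $Z_\alpha$. The spectral theorem gives
$$\|w-\Pi_mw\|\le m^C\|\LL_mw\|_{H^{-1}(T)},\qquad\|\Pi_mw\|\le m^C\sum_\alpha|(w,Z_\alpha)|+e^{-cm}\|w\|.$$
Adding these inequalities proves the lemma.\qed

\subsection{A local estimate}
We now remove the boundary condition. Put $\ell_\alpha(w):=(w,\chi Z_\alpha)$. It is important that the first constant below does not grow with $m$.

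\begin{proposition}\label{prop:local}
If $w\in H^1(T_0)$ and $\ell_\alpha(w)=0$ for all $\alpha$, then
$$\int_{T_0}\WW_mw^2\,dx\le C\|w\|^2_{L^2(T_0)}+m^C\|\LL_mw\|^2_{H^{-1}(T_0)}.$$
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:local}:} We have $\LL_m(\chi w)=\chi\LL_mw+g$, with $g:=w\Delta\chi-2\operatorname{div}(w\nabla\chi)$. The term $g$ is supported in $\{\rho\ge\delta_0/2\}$, and $\|g\|_{H^{-1}(T)}\le C\|w\|_2$. Lemma \ref{lem:low} gives the required bound for $(\chi w)^{lo}$, and \eqref{quasi} gives it for $(1-\chi)w$.

High functions satisfy $\|\nabla\psi\|_2\ge cm\|\psi\|_2$. So there is a high solution $\psi\in H^2_{1,0}(T)$ of $-\Delta\psi-\gamma|x|^{-2}\psi=g^{hi}$. Let $F:=\exp(c_1m(\delta_0/2-\rho)_+)$, with $c_1>0$ small. The function $F\psi$ is high, and $F=1$ on the support of $g^{hi}$. Testing the equation with $F^2\psi$ therefore gives $\|F\psi\|\le C\|w\|_2$. With \eqref{quasi}, this yields
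$$\|\WW_m\psi\|_2+\|\WW_m^{1/2}\psi\|_2+|(\psi,Z_\alpha)|\le e^{-cm}\|w\|_2.$$
The high function $\phi:=(\chi w)^{hi}-\psi$ satisfies $\LL_m\phi=(\chi\LL_mw)^{hi}+\WW_m\psi$ and $(\phi,Z_\alpha)=-(\psi,Z_\alpha)$. By Lemma \ref{lem:high}, $\|\phi\|\le m^C\|\LL_mw\|_{H^{-1}(T_0)}+e^{-cm}\|w\|_2$. Since $\WW_m\le m^C$, the proposition follows.\qed

\section{The linear estimate on $\Omega$}\label{sec:global}

We regard $\huno$ as a subspace of $D^{1,2}(\R^n)$. On the latter we consider the $C^2$ functional
$$I(u):=\frac12\int_{\R^n}\left(|\nabla u|^2-\gamma\frac{u^2}{|x|^2}\right)dx-\frac{1}{q+1}\int_{\R^n}\frac{|u|^{q+1}}{|x|^s}\,dx.$$
The group of linear maps $\xi=\mu O$, with $\mu>0$ and $O\in O(n)$, acts by $\xi\cdot u:=\mu^{-\frac{n-2}{2}}u\circ\xi^{-1}$. This action preserves $I$ and $\|\cdot\|$. We set
$$\delta(\xi):=\delta(\xi\C_0),\qquad\D:=\{\xi:\delta(\xi)\ge2\delta_0\}.$$
The set $\D$ is nonempty, and it is compact by \eqref{cpct}. All estimates below are uniform in $\xi\in\D$. Omitting the index $m$, we write
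\begin{gather*}
U_\xi:=\xi\cdot U_m,\qquad\ell_{\xi,\alpha}(w):=\ell_\alpha(\xi^{-1}\cdot w),\\
E_\xi:=\{w\in\huno:\ell_{\xi,\alpha}(w)=0\hbox{ for all }\alpha\}.
\end{gather*}

The tori $\xi T$, $\xi\in\D$, are not contained in $\Omega$, but they stay in a compact subset of $\R^n\setminus\{0\}$. The Hardy constant of a half-space is $\frac{n^2}{4}>\gamma$. Flattening $\partial\Omega$ near $0$ and using a cut-off function, as in \cite{gr4}, we therefore find $c_0>0$ such that
\begin{equation}\label{hardy}
\int_{\R^n}\left(|\nabla w|^2-\gamma\frac{w^2}{|x|^2}\right)dx\ge c_0\|w\|^2-C\|w\|_2^2
\end{equation}
for all $w\in D^{1,2}(\R^n)$ that vanish outside $\Omega\cup\xi T$.

The next proposition will give both the invertibility of the linearized operator and the sign of the interaction with the boundary.

\begin{proposition}\label{prop:global}
There is $N>0$ with the following property. Let $m\to\infty$ along a sequence in $\M$, let $\xi_m\in\D$, and let $w_m\in D^{1,2}(\R^n)$ with $\|w_m\|=1$. Assume that
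\begin{itemize}
\item[(i)] outside $\Omega$, $w_m$ coincides with a constant multiple of $U_{\xi_m}$;
\item[(ii)] $\ell_{\xi_m,\alpha}(w_m)=0$ for all $\alpha$;
\item[(iii)] $|I''(U_{\xi_m})(w_m,\psi)|\le m^{-N}\|\psi\|$ for all $\psi\in E_{\xi_m}$.
\end{itemize}
Then $\liminf I''(U_{\xi_m})(w_m,w_m)\ge c_0$.
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:global}:} Every $\psi\in\huno$ can be written as $\psi'+\sum t_\alpha\,\xi_m\cdot(\chi Z_\alpha)$, with $\psi'\in E_{\xi_m}$ and $\|\psi'\|+\sum|t_\alpha|\le m^C\|\psi\|$. By (iii) and \eqref{quasi},
\begin{equation}\label{small}
|I''(U_{\xi_m})(w_m,\psi)|\le m^{C-N}\|\psi\|\quad\hbox{for all }\psi\in\huno,
\end{equation}
where $C$ does not depend on $N$. We take $N$ large.

The $w_m$ are supported in a fixed ball. After extraction, $\xi_m\to\xi$, and $w_m\to w$ weakly in $D^{1,2}(\R^n)$ and strongly in $L^2$. Let $O_m$ be the rotation of angle $\pi/m$ in the plane of $\xi_m\C_0$. By (i), $w_m\circ O_m=-w_m$ on any given compact subset of $\R^n\setminus\overline\Omega$, once $m$ is large. Since $O_m$ tends to the identity, $w=0$ outside $\overline\Omega$. So $w\in\huno$.

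Away from $\xi\C_0$, the potentials $q|x|^{-s}|U_{\xi_m}|^{q-1}$ tend to $0$ uniformly. By \eqref{small}, $-\Delta w=\gamma|x|^{-2}w$ in $\Omega\setminus\xi\C_0$. A circle has zero capacity since $n\ge3$, so this equation holds in $\Omega$. By \eqref{ker}, $w=0$. Thus $\|w_m\|_2\to0$.

We apply Proposition \ref{prop:local} to $\xi_m^{-1}\cdot w_m$, noting that $\xi_mT_0\subset\Omega$. Together with \eqref{small} and \eqref{quasi}, it gives $\int_{\R^n}|x|^{-s}|U_{\xi_m}|^{q-1}w_m^2\,dx\to0$. The conclusion follows from \eqref{hardy}.\qed

\medskip If $w_m\in E_{\xi_m}$, the conclusion of Proposition \ref{prop:global} contradicts (iii) with $\psi=w_m$. Hence
\begin{equation}\label{inverse}
\|w\|\le m^N\sup\{|I''(U_\xi)(w,\psi)|:\psi\in E_\xi,\ \|\psi\|\le1\}\quad\hbox{for all }w\in E_\xi.
\end{equation}
Being symmetric, $I''(U_\xi)$ is therefore an isomorphism from $E_\xi$ onto its dual.

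\section{Proof of multiplicity}\label{sec:proof}

\noindent{\bf Proof of Theorem \ref{th:main}:} The assertion on $\mathcal S_n$ is Proposition \ref{prop:discrete}. Let $\beta:=\min\{1,q-1\}$. By \eqref{Uenergy}, H\"older's inequality and the Hardy--Sobolev inequality,
\begin{equation}\label{holder}
\|I''(U_\xi)\|\le m^C,\qquad\|I''(U_\xi+w)-I''(U_\xi)\|\le m^C\|w\|^\beta\quad\hbox{for }\|w\|\le1.
\end{equation}
Moreover $I'(U_m)\psi=\int_{\partial T}\psi\,\partial_\nu U_m$. So Proposition \ref{prop:ring} gives, in the dual of $D^{1,2}(\R^n)$,
\begin{equation}\label{error}
\|I'(U_\xi)\|\le e^{-m(R-o(1))}.
\end{equation}

\medskip\noindent{\bf Step \ref{sec:proof}.1: Reduction to $\D$.} Fix $\bar\chi\in C_c^\infty(\{\rho<2\delta_0\})$ equal to $1$ on $T_0$, and put $\bar U_\xi:=\xi\cdot(\bar\chi U_m)\in\huno$. Then $\|\bar U_\xi-U_\xi\|+\|I'(\bar U_\xi)\|\le e^{-cm}$. The constants in \eqref{inverse} and \eqref{holder} grow only polynomially. So, for some $c>0$, the contraction principle gives a unique $\psi_\xi\in E_\xi$ with $\|\psi_\xi\|\le e^{-cm}$ such that
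$$u_\xi:=\bar U_\xi+\psi_\xi\quad\hbox{satisfies}\quad I'(u_\xi)=\sum_\alpha t_\alpha\ell_{\xi,\alpha}\ \hbox{ on }\huno$$
for some real numbers $t_\alpha$. Since $\bar\chi U_m\in C^2_c$ and $\chi Z_\alpha\in C^1_c$, the maps $\xi\mapsto\bar U_\xi$ and $\xi\mapsto\ell_{\xi,\alpha}$ are $C^1$. By the implicit function theorem, $u_\xi$ is continuous on $\D$ and $C^1$ in its interior. We set
$$J_m(\xi):=I(u_\xi)-I(U_m).$$

We claim that $u_\xi$ solves \eqref{one} with $h\equiv0$ if $\xi$ is an interior critical point of $J_m$. Move $\xi$ by right multiplication along the one-parameter group generated by $X_{\alpha'}$, and denote the derivative by a dot. Differentiating $\ell_{\xi,\alpha}(\psi_\xi)=0$ gives $|\ell_{\xi,\alpha}(\dot\psi_\xi)|\le m^C\|\psi_\xi\|$. Hence $\ell_{\xi,\alpha}(\dot u_\xi)=(Z_{\alpha'},Z_\alpha)+O(e^{-cm})$, and this matrix is invertible. At a critical point, $\sum_\alpha t_\alpha\ell_{\xi,\alpha}(\dot u_\xi)=0$ for every $\alpha'$. So all the $t_\alpha$ vanish, as claimed.

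\medskip\noindent{\bf Step \ref{sec:proof}.2: The size of the correction.} Put $w:=u_\xi-U_\xi$. Then $\|w\|\le e^{-cm}$, $\ell_{\xi,\alpha}(w)=0$ for all $\alpha$, and $w=-U_\xi$ outside $\Omega$. We claim that
\begin{equation}\label{size}
\|w\|=e^{-m(\delta(\xi)+o(1))}.
\end{equation}

As $\partial\Omega$ is smooth, for each small $\eps>0$ the complement of $\Omega$ contains a ball of radius $\eps$ on which $\rho_{\xi\C_0}\le\delta(\xi)+C\eps$. By \eqref{low}, the $L^2$ norm of $U_\xi$ on this ball is at least $c_\eps e^{-m(\delta(\xi)+C\eps)}$. By Sobolev's inequality, this proves the lower bound in \eqref{size}.

Since $R\ge\delta(\xi)+1$, this lower bound and \eqref{error} give $\|I'(U_\xi)\|\le e^{-m/2}\|w\|$. We know that $I'(u_\xi)$ vanishes on $E_\xi$. Expanding it at $U_\xi$ and using \eqref{holder}, we get
\begin{equation}\label{almost}
|I''(U_\xi)(w,\psi)|\le e^{-cm}\|w\|\|\psi\|\quad\hbox{for all }\psi\in E_\xi.
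\end{equation}
Let $\zeta:=\min\{1,m(\delta(\xi)-\rho)_+\}$ and $w_0:=\xi\cdot((\zeta-1)U_m)$. Then $w-w_0=u_\xi-\xi\cdot(\zeta U_m)$ belongs to $E_\xi$. By Proposition \ref{prop:ring}, $\|w_0\|\le e^{-m(\delta(\xi)-o(1))}$. By \eqref{inverse}, \eqref{holder} and \eqref{almost},
$$\|w-w_0\|\le m^N\left(e^{-cm}\|w\|+m^C\|w_0\|\right).$$
This proves the upper bound in \eqref{size}.

\medskip\noindent{\bf Step \ref{sec:proof}.3: The reduced energy.} Since $I(U_\xi)=I(U_m)$, Taylor's formula and Step \ref{sec:proof}.2 give
$$J_m(\xi)=\tfrac12I''(U_\xi)(w,w)+O(e^{-cm})\|w\|^2.$$
By \eqref{almost}, Proposition \ref{prop:global} applies to $w/\|w\|$ along any sequence in $\D$. Hence $\frac{c_0}{4}\|w\|^2\le J_m(\xi)\le m^C\|w\|^2$. With \eqref{size}, we obtain
\begin{equation}\label{reduced}
J_m(\xi)=e^{-2m(\delta(\xi)+o(1))}\quad\hbox{uniformly on }\D.
\end{equation}

\medskip\noindent{\bf Step \ref{sec:proof}.4: Conclusion.} Let $\xi_m$ minimize $J_m$ on the compact set $\D$. By \eqref{reduced}, $\delta(\xi_m)\to\delta(\Omega)=3\delta_0$. So $\xi_m$ is an interior point of $\D$, and $u_m:=u_{\xi_m}$ is a solution by Step \ref{sec:proof}.1. We have $\|u_m-U_{\xi_m}\|\le e^{-cm}$. Thus \eqref{energy} follows from \eqref{Uenergy}, and the concentration statement follows from Proposition \ref{prop:ring}. The positive and negative parts of $U_m$ each carry half of the integral \eqref{Uenergy}, so $u_m$ changes sign. Removing finitely many elements from $\M$ completes the proof.\qed

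\medskip\noindent{\bf Proof of Corollary \ref{cor:curv}:} After a rotation, $\Omega$ is given near $0$ by
$$x_n<-\tfrac12II_0(x',x')+O(|x'|^3),$$
where $x'\in\R^{n-1}$ and $II_0$ is the second fundamental form. By hypothesis, $II_0$ is negative definite on a plane $\Pi\subset\{x_n=0\}$. All small centered circles of $\Pi$ then lie in $\Omega$, and Theorem \ref{th:main} applies.\qed

\medskip\noindent{\bf Proof of Corollary \ref{cor:h}:} Let $m\in\M$ be large and such that $\|h\|_\infty\le e^{-3Rm}$. Replace $I$ by $I-\frac12\int_\Omega hu^2dx$. On the unit ball around $U_\xi$, this changes the functional by at most $m^Ce^{-3Rm}$ in $C^2$. Step \ref{sec:proof}.1 applies as before, and both $u_\xi$ and $J_m(\xi)$ change by at most $m^Ce^{-3Rm}$. So \eqref{reduced} still holds, and Step \ref{sec:proof}.4 gives a sign-changing solution of \eqref{one} that satisfies \eqref{energy}. By \eqref{energy}, distinct large values of $m$ give distinct solutions. Since $\M$ has bounded gaps, the number of admissible values of $m$ is at least $c\log(1/\|h\|_\infty)$.\qed

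\section{Appendix: Total positivity and the second eigenfunction}

A positive function $F$ on a product of intervals is called $MTP_2$ if
$$F(x\vee x')F(x\wedge x')\ge F(x)F(x')\quad\hbox{for all }x,x',$$
where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. For $C^2$ functions on $Q$, this is condition \eqref{super}. We use three classical facts. All integrals are taken with respect to product measures.
\begin{itemize}
\item[(F1)] The transition density of a one-dimensional diffusion, with reflecting or absorbing ends, is $MTP_2$ in its two space variables (Karlin--McGregor \cite{km}).
\item[(F2)] Products of $MTP_2$ functions are $MTP_2$. So are their integrals with respect to some of the variables (Karlin--Rinott \cite{kr}).
\item[(F3)] If $F(x,x')$ is $MTP_2$ and $f$ is bounded and nondecreasing in each variable, then $\int F(x,\cdot)f\big/\int F(x,\cdot)$ is nondecreasing in each coordinate of $x$ (Holley's inequality; see \cite{kr}).
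\end{itemize}

\begin{lemma}\label{lem:tp}
Let $W$ be a bounded smooth symmetric function on $\Sigma$ that tends to $0$ at infinity, with $W_{zr}\ge0$ in $Q$. Assume that the first two min-max values of $L=-\Delta-W$ on symmetric functions in $H^2_{1,0}(\Sigma)$ satisfy $\lambda_1<\lambda_2<1$. Then the first eigenfunction $\varphi>0$ is $MTP_2$ on $Q$. Moreover, $\lambda_2$ has an eigenfunction $f\varphi$ with $f$ nondecreasing in $z$ and in $r$ on $Q$.
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:tp}:} The essential spectrum of $L$ starts at $1$, so $\lambda_1$ and $\lambda_2$ are isolated eigenvalues. We work in $L^2(Q,r^{d-1}dz\,dr)$. The kernel of $e^{t\Delta}$ is the product of two transition densities. One is that of Brownian motion reflected at $0$ and absorbed at $\frac\pi2$, and the other is that of a Bessel process. The function $e^{tW}$ is $MTP_2$ because $W_{zr}\ge0$. By (F1) and (F2), the operator $B_k:=(e^{t\Delta/k}e^{tW/k})^k$ has an $MTP_2$ kernel.

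Let $g\in L^2$ be $MTP_2$, and let $f_0$ be bounded and nondecreasing in each variable. Then $B_kg$ is $MTP_2$ by (F2), and $B_k(gf_0)/B_kg$ is nondecreasing by (F3). By Trotter's formula, $B_k\to e^{-tL}$ strongly. Both properties pass to almost everywhere limits, and then hold everywhere by continuity. So they hold with $e^{-tL}$ in place of $B_k$.

Take $g=e^{-r}\cos z$. As $t\to\infty$, the function $e^{\lambda_1t}e^{-tL}g$ converges to a positive multiple of $\varphi$. So $\varphi$ is $MTP_2$.

Now take $g=\varphi$, normalized in $L^2$, and let $f_0$ be the indicator function of a set $\{z>z_0,\ r>r_0\}$. The functions $\varphi f_0$ span a dense subspace. We can therefore choose $f_0$ such that $\varphi f_0$ has a nonzero projection $\phi$ on the eigenspace of $\lambda_2$. Then
$$\phi=\lim_{t\to\infty}e^{\lambda_2t}\left(e^{-tL}(\varphi f_0)-e^{-\lambda_1t}\langle\varphi f_0,\varphi\rangle\varphi\right)\quad\hbox{in }L^2.$$
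For each $t$, the quotient of the right-hand side by $\varphi$ is nondecreasing in each variable. Hence so is $f:=\phi/\varphi$.\qed

\end{document}
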